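# Hierarchical and mixing properties of static complex networks in the thermodynamic limit: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract** Abe and Thurner found numerically that a random graph with fluctuating linking probabilities has a decaying clustering coefficient $c(k)$ and disassortative mixing. Here, all large-size limits of these properties at fixed connectivity $k$ are determined for their algorithm, for arbitrary linking probabilities and in a single realization. Weights drawn independently from a fixed distribution never give a limit in which $c(k)$ depends on $k$. Such dependence requires finite fractions of the edges to condense on single vertices, and $c(k)$ then cannot decay faster than $1/k$. Under a mild regularity condition, the nonzero limits are, up to bounded factors, exactly the nonincreasing functions $f$ for which $k^2f(k)$ is nondecreasing and $kf(k)$ is bounded away from zero. In particular, every law $k^{-\beta}$ with $0\le\beta\le1$ is realized together with any connectivity exponent $\gamma>2$, with independent edges, bounded mean connectivity, and no geometry.

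PACS number(s): 89.75.Hc, 89.75.-k, 02.50.-r

---

The dependence of clustering on connectivity has become a standard diagnostic of real-world networks. Many of them have $c(k)\sim k^{-\beta}$, at a level that does not fall with the size of the system. Ravasz and Barabási [1] call such networks hierarchical. The familiar models of this behavior rely on recursively nested modules [1] or on a hidden metric space [2].

The simplest static models have neither ingredient: each vertex carries one number, which sets its propensity to receive edges [3-7]. Abe and Thurner [8] simulated such a model with connectivity exponents $\gamma=1.5$, $2.0$ and $2.5$. They reported hierarchy and disassortative mixing, and left the exponential case undecided. For $2<\gamma<3$, clustering [9-11] and nearest-neighbor connectivity [12,13] have since been analyzed in detail. There, clustering decreases with the hidden variable but vanishes as the number $N$ of vertices grows. Recently, Catanzaro, van der Hofstad and Garlaschelli [14] proved that Pareto weights of infinite mean give nonvanishing clustering without geometry. Their network necessarily has connectivity exponent 2 and mean connectivity of order $\ln N$, and its averaged $c(k)$ stays near one until $k$ is of order $\sqrt N$. In another direction, Hao, Ren and Li [15] observed that adding a few very large hubs to a random network produces a decaying $c(k)$.

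In this paper, we determine which kinds of hierarchy and mixing survive the limit $N\to\infty$ in the algorithm of Ref. [8]. We show that independent sampling of the weights never gives a hierarchical limit, and that hubs like those of Ref. [15] are the only possible mechanism. We then identify the attainable decay laws and construct networks for them. In contrast to Ref. [14], these networks have a free exponent $\gamma$, bounded mean connectivity, and decay of $c(k)$ at connectivities independent of $N$. Our description of the hubs uses Kingman's paintbox [16] and Karlin's occupancy scheme [17]. The role of vertices of intermediate size is familiar from the theory of sparse graph limits [18].

Let us first fix the notation. The classical random graph has Poissonian connectivity with some mean $\lambda$. If $\lambda$ fluctuates according to a distribution $\Pi$, one obtains [5,7]

$$P_\Pi(k)=\int\Pi(d\lambda)\,\frac{\lambda^k}{k!}e^{-\lambda}.\tag{1}$$

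Averages over $\Pi$ are written $\langle\cdot\rangle$. In a simple graph, let $k_i$ be the connectivity of vertex $i$, $e_i$ the number of edges among its neighbors, and $P_N(k)$ the fraction of vertices with $k_i=k$. For $k\ge2$, hierarchy and mixing are measured by

$$c_N(k)=\frac1{NP_N(k)}\sum_i c_i\,\delta_{k_i,k},\qquad c_i=\frac{2e_i}{k_i(k_i-1)},\tag{2}$$

$$\bar k_{nn}(k)=\frac1{kNP_N(k)}\sum_i\delta_{k_i,k}\sum_{j\sim i}k_j,\tag{3}$$

where $j\sim i$ runs over the neighbors of $i$. Both are set to zero if $P_N(k)=0$. We write $f\asymp g$ if $f(k)/g(k)$ lies between two positive constants independent of $k$.

The algorithm is as follows: (I) take weights $\lambda_1\ge\dots\ge\lambda_N\ge0$, and put $S=\sum_i\lambda_i$ and $p_i=\lambda_i/S$; (II) draw $L=\lfloor S/2\rfloor$ edges, choosing every end independently with the probabilities $p_i$; (III) erase loops and merge multiple edges. This is the procedure of Ref. [8], with $L$ set by the sample mean of the weights. If $L$ is instead Poissonian with mean $S/2$, distinct vertices are joined independently with probability [6]

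$$\pi_{jl}=1-e^{-Sp_jp_l}.\tag{4}$$

We call this the independent-edge version and put $\pi_{jj}=0$. Our statements hold for both versions unless otherwise indicated.

The weights may depend on $N$. *We assume only that their empirical distribution converges weakly to a probability distribution $\Pi$ on $[0,\infty)$ that is not concentrated at zero.* Then $N/S$ is bounded. By diagonal extraction, every sequence of sizes has a subsequence along which the following limits exist:

$$\theta_j=\lim_N p_j,\qquad u=\lim_N\frac NS,\qquad Q=\lim_{J\to\infty}\lim_N\sum_{j,l>J}p_jp_l\pi_{jl}.\tag{5}$$

We call $j$ a hub if $\theta_j>0$, and speak of condensation if $\theta_1>0$. The parameters will be seen to obey

$$\rho:=1-\sum_j\theta_j,\qquad \rho':=\rho-u\langle\lambda\rangle\ge0,\qquad 0\le Q\le\rho'^2,\tag{6}$$

with the convention $0\cdot\infty=0$. The number $\rho'$ is the share of edge ends on vertices whose weights diverge but are $o(S)$. Define

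$$q=\frac Q{\rho^2},\qquad b_j=\frac{\rho'+u\langle\lambda(1-e^{-\theta_j\lambda})\rangle}{\rho},\qquad D_j=\langle1-e^{-\theta_j\lambda}\rangle,\tag{7}$$

with $q=b_j=1$ if $\rho=0$. Every hub has $0<b_j\le1$.

Now draw $\lambda$ from $\Pi$. Given $\lambda$, let $Y$ be Poissonian with mean $\rho\lambda$, and let $I_j\in\{0,1\}$ equal one with probability $1-e^{-\theta_j\lambda}$, all independently. Put $H=\sum_jI_j$, $K=H+Y$, and

$$W=H(H-1)+2Y\sum_jb_jI_j+qY(Y-1).\tag{8}$$

Our first result describes all limits.

**(A)** *The triples $(\theta,u,Q)$ that arise in Eq. (5) are exactly those with $\theta_1\ge\theta_2\ge\dots\ge0$ and $u\ge0$ that satisfy Eq. (6). When the limits (5) exist, $P_N(k)\to P(k):=\Pr(K=k)$ in probability. For each $k\ge2$ with $P(k)>0$, also in probability,*

$$c_N(k)\to c(k):=\frac{E[W\mid K=k]}{k(k-1)},\qquad \frac{\bar k_{nn}(k)}N\to\kappa(k):=\frac1k\sum_jD_j\Pr(I_j=1\mid K=k).\tag{9}$$

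We begin with the constraints. If $M$ is not an atom of $\Pi$, the vertices with $\lambda_j\le M$ have total probability tending to $u_M=u\int_{[0,M]}\lambda\,\Pi(d\lambda)$. For fixed $J$, those among the first $J$ contribute at most $JM/S\to0$. Hence $u_M\le\rho$. For such a vertex $j$ and any $l>J$, we have $\pi_{jl}\le\lambda_jp_l\le M/J$. Hence $Q\le(\rho-u_M)^2$. Letting $M\to\infty$ gives Eq. (6).

Conversely, given a triple satisfying Eq. (6), put $S_0=N/u$ if $u>0$ and $S_0=N^{3/2}$ if $u=0$. Choose $x_N\in[N^{-1/8},N^{1/8}]$ with $\rho'^2(1-e^{-x_N^2})\to Q$. Use three groups of vertices:

(i) one vertex of weight $\theta_jS_0$ for each $j\le\sqrt N$;

(ii) $\lfloor\rho'\sqrt{S_0}/x_N\rfloor$ vertices of weight $x_N\sqrt{S_0}$;

(iii) the remaining $N-o(N)$ vertices, with equally spaced lower quantiles of $\Pi$, truncated at $N^{1/8}$, as weights.

The total weights of the groups, divided by $S_0$, tend to $1-\rho$, $\rho'$ and $u\langle\lambda\rangle$. Thus $S/S_0\to1$. Outside group (i), $p_j\to0$ uniformly. Also, $\pi_{jl}\to0$ uniformly for $j$ in group (iii) and $l$ in group (ii) or (iii). Only pairs within group (ii) therefore contribute to $Q$, and Eq. (5) holds with the prescribed values.

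Next we prove convergence in the independent-edge version. Let $J=J_N\to\infty$ so slowly that

$$J/S\to0,\qquad\sum_{j\le J}|p_j-\theta_j|\to0,\qquad\sum_{j,l>J}p_jp_l\pi_{jl}\to Q.$$

Call the vertices $l>J$ diffuse. Each has $p_l\le1/J$, and their total probability tends to $\rho$.

Choose vertices $v$ and $v'$ independently and uniformly. Their weights converge in law to independent samples of $\Pi$. The law of $((I_j),Y)$ is continuous in $\lambda$ in total variation, so it suffices to argue uniformly for $\lambda_v,\lambda_{v'}\le M$. The edge multiplicities between $v$ and the other vertices $j$ are independent Poisson variables with means $\lambda_vp_j$. Outside an event of probability $o(1)$, we may therefore generate the neighbors of $v$ as follows. Sample $((I_j),Y)$ at $\lambda=\lambda_v$, take the hubs with $I_j=1$, and draw $Y$ diffuse vertices independently with probabilities proportional to $p_l$. The same is done independently for $v'$. With probability $1-o(1)$, all the drawn diffuse vertices differ from one another and from $v$ and $v'$.

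The edges not touching $v$ or $v'$ are independent of these draws. Two given hubs are adjacent with probability tending to one, and two drawn diffuse vertices with probability tending to $q$. For a hub $j$,

$$\sum_{l>J}p_l(1-\pi_{jl})=\frac NS\cdot\frac1N\sum_{l>J}\lambda_le^{-p_j\lambda_l}\to u\langle\lambda e^{-\theta_j\lambda}\rangle=\rho(1-b_j),\tag{10}$$

because $xe^{-p_jx}$ converges uniformly to a bounded continuous function. So $j$ is adjacent to a drawn diffuse vertex with probability tending to $b_j$. Given $((I_j),Y)$, the mean of $2e_v$ thus tends to $W$. Apart from pairs of hubs, whose edges are present with probability $1-o(1)$, the counts $e_v$ and $e_{v'}$ involve disjoint pairs and independent draws. They are therefore asymptotically independent.

For a hub, $k_j/N$ has mean tending to $D_j$ and variance at most $1/N$. A drawn diffuse vertex has expected connectivity at most $2+\sum_i\min(1,\lambda_i/J)=o(N)$.

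Let $F_v\in[0,1]$ be any one of

$$\delta_{k_v,k},\qquad c_v\,\delta_{k_v,k},\qquad\frac{\delta_{k_v,k}}{kN}\sum_{j\sim v}k_j.$$

We have shown that $EF_v\to\mu$ and $EF_vF_{v'}\to\mu^2$, where $\mu$ is $P(k)$, $P(k)c(k)$ or $P(k)\kappa(k)$, respectively. These are the first two moments of $N^{-1}\sum_iF_i$, so Chebyshev's inequality gives the asserted limits.

To pass to fixed $L$, let the edges arrive at the times of a Poisson process of rate $S/2$. Let $G^\pm$ be the simple graphs at times $1\pm\varepsilon$, with $\varepsilon\le1/2$. With probability tending to one, both versions of the network lie between $G^-$ and $G^+$. Different pairs evolve independently, and a pair with $x=Sp_jp_l$ belongs to $G^+\setminus G^-$ with probability at most

$$2\varepsilon xe^{-x/2}\le2\varepsilon\min(x,1).$$

For $\lambda_v\le M$, the expected number of such pairs is at most $2\varepsilon M$ at $v$, and at most $4\varepsilon M^2$ among the neighbors of $v$ in $G^+$. The expected sum of the numbers at each of these neighbors is at most $2M(1+2\varepsilon N)$. At fixed $M$, the two values of $F_v$ thus differ in mean absolute value by $O(\varepsilon)+o(1)$. Letting $\varepsilon\to0$ and then $M\to\infty$ completes the proof of (A).

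Without condensation, $H=0$ and Eq. (9) is constant in $k$. The constant may be zero, so we also give a statement with small *relative* error.

**(B)** *If $p_1\to0$, then $P=P_\Pi$ and every limit has $c(k)=Q$ for all $k$. In the independent-edge version, replace the numerators and denominators in Eqs. (2) and (3) by their expectations at given weights. For each fixed $k$, the resulting ratios are*

$$(1+o(1))\sum_{j,l}p_jp_l\pi_{jl}\qquad\text{and}\qquad1+(1+o(1))\sum_{j,l}p_j\pi_{jl}.\tag{11}$$

Only Eq. (11) needs proof. Let $k_i^{jl}$ be the connectivity of $i$ not counting $j$ and $l$. Uniformly in distinct $i,j,l$,

$$\pi_{ij}\pi_{il}\Pr(k_i^{jl}=k-2)=p_jp_l\left[k(k-1)\frac{\lambda_i^k}{k!}e^{-\lambda_i}+o(1)\right].\tag{12}$$

For $\lambda_i\le M$, this is the Poisson approximation, since $\pi_{ij}=\lambda_ip_j(1+O(Mp_1))$. For $\lambda_i>M$, expose the edges of $i$ over a unit time interval. Until $k$ neighbors other than $j,l$ have been found, new ones arrive at a rate of at least $\lambda_i[1-(k+3)p_1]\ge\lambda_i/2$. The left side is then at most $p_jp_l\lambda_i^2\Pr[\mathrm{Poisson}(\lambda_i/2)\le k]$. Relative to $p_jp_l$, this bound and the main term on the right both vanish uniformly as $M\to\infty$. This proves Eq. (12).

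Multiplying by $\pi_{jl}$ and summing gives

$$E\sum_i2e_i\delta_{k_i,k}=\big[k(k-1)NP_\Pi(k)+o(N)\big]\sum_{j,l}p_jp_l\pi_{jl},$$

which is the first formula. The same argument, omitting only $j$, gives $\pi_{ij}\Pr(k_i^j=k-1)=p_j[k\lambda_i^ke^{-\lambda_i}/k!+o(1)]$. Multiplying by $\pi_{jl}$ and summing yields the second.

For example, take independent weights with density $ae^{-a\lambda}$. The largest is $O(\ln N)$, so the quantities in Eq. (11) are asymptotic to $4/(aN)$ and $1+2/a$. The exponential network of Ref. [8] is therefore not hierarchical, in agreement with the usual formulas for uncorrelated networks [5].

Heavy tails can produce condensation, so (B) does not cover all independent samples. Nevertheless, no distribution, however irregular, gives a hierarchical limit.

**(C)** *Let the weights be drawn independently from any fixed $\Pi$. There is a sequence of sizes along which*

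$$P_N(k)P_N(k')\,[c_N(k)-c_N(k')]\to0\tag{13}$$

*in probability for all $k,k'\ge2$. Hence, if $(P_N,c_N)$ converges in distribution as $N\to\infty$, the limiting $c(k)$ is almost surely constant on $\{k\ge2:P(k)>0\}$.*

To see this, put

$$\bar\Pi(x)=\Pi((x,\infty)),\qquad m(x)=\langle\min(\lambda,x)\rangle,\qquad\eta(x)=\frac{x\bar\Pi(x)}{m(x)}.$$

The ratio $m(x)/x$ decreases continuously to zero, and $\eta=d\ln m/d\ln x$ almost everywhere.

Suppose first that $\eta(x_r)\to0$ for some $x_r\to\infty$. Take $N_r=\lceil\omega_rx_r/m(x_r)\rceil$, where $\omega_r\to\infty$ and $\omega_r\eta(x_r)\to0$. Then $N_r\bar\Pi(x_r)\to0$, so with probability tending to one no weight exceeds $x_r$. The sum $\sum_i\min(\lambda_i,x_r)$ has mean at least $\omega_rx_r$ and variance at most $x_r$ times its mean. Thus $S/x_r\to\infty$ and $p_1\to0$ in probability.

Otherwise, $\eta(x)\ge\delta>0$ for all large $x$, so that $m(s^{3/4})\le s^{-\delta/4}m(s)$ for large $s$. Fix $R>0$ and define $s_N\to\infty$ by $Nm(s_N)=Rs_N$. Then

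$$\Pr(S\le s_N)\le e^{-N\bar\Pi(s_N)}\le e^{-\delta R}.$$

Let $T(y)$ be the sum of the weights not exceeding $y$. For $s=2^rs_N$ with $r\ge1$, we have $ET(s^{3/4})\le Nm(s^{3/4})\le Rs^{1-\delta/4}$. Therefore

$$\Pr\big[T(s^{3/4})>s^{1-\delta/8}\big]\le Rs^{-\delta/8}.\tag{14}$$

The sum of these bounds over $r$ tends to zero. If $S>s_N$ and none of the events in Eq. (14) occurs, the value of $s$ with $s/2<S\le s$ gives $T(S^{3/4})/S\le2s_N^{-\delta/8}$. As $R$ is arbitrary, $T(S^{3/4})/S\to0$ in probability. Two vertices with weights above $S^{3/4}$ have $\pi_{jl}\ge1-e^{-\sqrt S}$. This forces $u=0$ and $Q=\rho^2$. Then $q=b_j=1$ and $W=K(K-1)$, so $c(k)=1$.

In either case, pass to a subsequence along which the convergence just proved, and that of the empirical distribution, hold almost surely. Condition on the weights. By (A), Eq. (13) holds along every further subsequence on which the limits (5) exist, and hence along the whole subsequence. This proves (C).

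For a power law, $\bar\Pi(x)\sim ax^{1-\gamma}$, the constant is easily found. If $\gamma>2$, then $u=1/\langle\lambda\rangle$, and Eq. (6) gives $\rho=1$ and $Q=0$. If $\gamma<2$, then $\eta\to2-\gamma$, and the second case applies. If $\gamma=2$ and $0<s\le1$, then $T(N^s)$ has mean asymptotic to $asN\ln N$ and variance $O(N^{1+s})$. Truncation at $N\sqrt{\ln N}$ shows in the same way that $S/(aN\ln N)\to1$ and $p_1\to0$ in probability. Under the probabilities $p_j$, the variable $\ln\lambda_j/\ln N$ is thus asymptotically uniform on $[0,1]$. Moreover, $\pi_{jl}$ tends to one or zero according as the sum of two such variables is above or below one, so $Q=1/2$.

The three networks simulated in Ref. [8], with $\gamma=1.5$, $2.0$ and $2.5$, therefore have the flat limits $c(k)=1$, $1/2$ and $0$. These values are consistent with Refs. [10,14]. As $N$ grows, the observed decay retreats to connectivities that diverge with $N$.

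Let us now turn to condensation. If $\rho=0$, then $c(k)=1$, so assume $\rho>0$. Put

$$h(k)=\sum_j\min(1,k\theta_j),\qquad g(k)=\sum_jb_j\min(1,k\theta_j).\tag{15}$$

Dominated convergence gives $g(k)\le h(k)=o(k)$. We call $\Pi$ *regular* if it has bounded support, or if for some $A>1$ we have $\Pi([x,Ax])\ge e^{-Ax}$ for all large $x$. The delta, exponential and power-law distributions of Ref. [8] are all regular.

**(D)** *Let $\theta_1>0$ and $\rho>0$. For every $\Pi$ and every $k\ge2$,*

$$c(k)\ge\frac{2b_1\theta_1}{1+k\theta_1}.\tag{16}$$

*If $\Pi$ is regular, then*

$$c(k)\asymp q+\left(\frac{h(k)}k\right)^2+\frac{g(k)}k.\tag{17}$$

The difficulty is the conditioning on $K=k$, which we treat as in conditional Poisson sampling [19]. Fix $\lambda>0$, put $o_j=e^{\lambda\theta_j}-1$, and write

$$e^{\rho\lambda z}\prod_j(1+o_jz)=\sum_kZ_kz^k,$$

so that $\Pr(K=k\mid\lambda)=e^{-\lambda}Z_k$. Superscripts on $Z$ will indicate omitted factors of the product. All these coefficient sequences are log-concave, because the Poisson sequence is, and the property survives multiplication by $1+o_jz$ and passage to limits.

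Let $t=Z_{k-1}/Z_k$ and $r_j=\Pr(I_j=1\mid K=k,\lambda)=o_jZ^j_{k-1}/Z_k$. Then

$$\frac{o_jt}{1+o_jt}\le r_j\le o_jt,\qquad k=\rho\lambda t+\sum_jr_j.\tag{18}$$

The identity follows from $E[Y\mid K=k,\lambda]=\rho\lambda t$, and the upper bound from $Z^j_{k-1}\le Z_{k-1}$. For the lower bound, log-concavity gives, for any hub $j$,

$$t=\frac{Z^j_{k-1}+o_jZ^j_{k-2}}{Z^j_k+o_jZ^j_{k-1}}\le\frac{Z^j_{k-1}}{Z^j_k}=\frac{r_j}{o_j(1-r_j)}.$$

Similarly, $Z^{jl}_{k-2}Z^{jl}_k\le(Z^{jl}_{k-1})^2$ says that $I_j$ and $I_l$ have nonpositive conditional covariance. Hence

$$E[H(H-1)\mid K=k,\lambda]\le\Big(\sum_jr_j\Big)^2.\tag{19}$$

For hubs $l\ge j$, convexity of the exponential gives $\lambda\le o_l/\theta_l\le o_j/\theta_j$. Therefore Eq. (18) implies

$$k-j+1\le t\Big(\rho\lambda+\sum_{l\ge j}o_l\Big)\le\frac{o_jt}{\theta_j}.$$

For every hub $j\le k$, and *uniformly in $\lambda$*, we obtain

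$$r_j\ge\frac{(k-j+1)\theta_j}{1+(k-j+1)\theta_j}.\tag{20}$$

On $K=k$, we have $W\ge2I_1(H-1+b_1Y)\ge2b_1(k-1)I_1$. Equation (20) with $j=1$ now gives Eq. (16).

For regular $\Pi$, we claim that

$$E[\lambda^2\mid K=k]\le Bk^2\tag{21}$$

with a constant $B$. This is clear for bounded support. In the other case, keeping only $H=0$ and $\lambda\in[k,Ak]$ gives, for large $k$,

$$P(k)\ge e^{-2Ak}\frac{(\rho k)^k}{k!}\ge(\rho e^{-2A})^k.$$

On the other hand, $\Pr(K=k\mid\lambda)\le\Pr(Y\le k\mid\lambda)\le2^ke^{-\rho\lambda/2}$. The contribution of $\lambda>Mk$ to the left side of Eq. (21) is thus at most $(2e^{2A}/\rho)^k\sup_{\lambda>Mk}\lambda^2e^{-\rho\lambda/2}$. This tends to zero if $M$ is large, and the claim follows.

Write $w_j=\min(1,k\theta_j)$. If $\lambda\theta_j\le1$, then $o_j\le2\lambda\theta_j$ and $\lambda t\le k/\rho$, so $r_j\le2w_j/\rho$. If $\lambda\theta_j>1$, then $w_j\ge\min(1,k/\lambda)$. In both cases,

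$$r_j\le\frac2\rho\Big(1+\frac\lambda k\Big)w_j.\tag{22}$$

Given $K=k$, the event $\lambda\le k\sqrt{2B}$ has probability at least $1/2$. On it, Eq. (22) gives $\sum_jr_j=o(k)$. For large $k$, Eq. (18) then yields $\lambda t\ge k/2$, and hence $r_j\ge w_j/3$. Averaging over $\lambda$ with Eqs. (19), (21) and (22), we find for large $k$, uniformly in $j$,

$$\Pr(I_j=1\mid K=k)\asymp w_j,\qquad E[H(H-1)\mid K=k]=O(h^2).\tag{23}$$

Substitution in Eq. (8) gives the upper bound in Eq. (17).

For the lower bound, we check the three terms separately, with all expectations conditioned on $K=k$. First, $EH=o(k)$, so $EW\ge(1-o(1))qk^2$. Second, $W\ge(k-1)\sum_jb_jI_j$, so $kg=O(EW)$. Since $g\ge b_1\theta_1$, this also gives $k=O(EW)$. Third, $(EH)^2\le EH(H-1)+k\le EW+k$, so $h^2=O(EW)$. Both sides of Eq. (17) are positive for the finitely many remaining $k$, and (D) is proved.

Thus the $1/k$ law of Ref. [1] is the steepest power law that the algorithm can sustain, whatever the weights. We can now solve the inverse problem. Say that a positive function $f$ on $\{2,3,\dots\}$ is *realized* if some sequence of weights with limiting distribution $\Pi$ has $c\asymp f$.

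**(E)** *Let $\Pi$ be regular. Every limit $c$ either vanishes identically or satisfies $c\asymp f$ for a function such that*

$$f(k)\ \text{is nonincreasing},\qquad k^2f(k)\ \text{is nondecreasing},\qquad\inf_kkf(k)>0.\tag{24}$$

*If $\langle\lambda^2\rangle<\infty$, every such $f$ is realized. Without any moment condition, every nonincreasing $f$ with $kf(k)$ nondecreasing is realized. In both cases, the total hub share $\sigma=\sum_j\theta_j$ can be made arbitrarily small, and the mean connectivity is bounded if $\langle\lambda\rangle<\infty$.*

Positive constants satisfy Eq. (24). So does the right side of Eq. (17), since $h$ and $g$ are nondecreasing, $h/k$ and $g/k$ are nonincreasing, and $g\ge b_1\theta_1$. This proves necessity. If $\inf f>0$, the choice $\theta=0$, $u=1/(2\langle\lambda\rangle)$, $Q=1/4$ realizes $f$. We may therefore suppose that $f(k)\to0$.

We first show that $h$ can be prescribed. Let $\varphi>0$ be nondecreasing, with $\varphi(k)/k$ nonincreasing and tending to zero, and extend it by $\varphi(1)=\varphi(2)$. We use the standard concave regularization

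$$\psi(0)=0,\qquad\psi(k)=\inf_{n\ge1}\varphi(n)\Big(1+\frac kn\Big)\quad(k\ge1).$$

It is concave and nondecreasing, and $\varphi\le\psi\le2\varphi$. Rescale it so that $\psi(1)\ge2$. The increments $d_n=\psi(n)-\psi(n-1)$ decrease to zero, and therefore

$$\psi(k)=\sum_{n\ge1}\nu_n\min(1,k/n),\qquad\nu_n=n(d_n-d_{n+1})\ge0.\tag{25}$$

Let $\nu'_n$ be the nonnegative integers whose partial sums are the integer parts of those of $\nu_n$. As $\min(1,k/n)$ decreases from one to zero in $n$, summation by parts shows that replacing $\nu$ by $\nu'$ lowers Eq. (25) by at most one. Let $\theta$ contain the value $1/n$ exactly $\nu'_n$ times. Then $\psi-1\le h\le\psi$, and $\sum_j\theta_j=h(1)$ is finite and positive. Multiplying all $\theta_j$ by a constant changes $h$ only by bounded factors. We thus obtain $h\asymp\varphi$ with any prescribed $\sigma\in(0,1)$.

If $\langle\lambda^2\rangle<\infty$ and $f$ satisfies Eq. (24), take $\varphi=k\sqrt f$, $u=\rho/\langle\lambda\rangle$ and $Q=0$. Then $\rho'=0$ and $b_j\le\theta_j\langle\lambda^2\rangle/\langle\lambda\rangle$, so $g\asymp1$. Equation (17) gives $c\asymp f+1/k\asymp f$.

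If instead $kf$ is nondecreasing, take $\varphi=kf$, $u=\rho/(2\langle\lambda\rangle)$ and $Q=0$. Then $1/2\le b_j\le1$, so $g\asymp h$. Since $h\le k$, Eq. (17) gives $c\asymp h/k\asymp f$.

These triples satisfy Eq. (6), and the groups (i)-(iii) provide the weights. If $\langle\lambda\rangle<\infty$, then $u>0$ and $2L/N\to1/u<\infty$. This completes the proof of (E).

As an explicit case of the second construction, $\theta_j\propto j^{-1/(1-\beta)}$ with $0<\beta<1$ gives $h\asymp k^{1-\beta}$, and hence

$$c(k)\asymp k^{-\beta}.\tag{26}$$

A single hub gives $\beta=1$.

The connectivity distribution is barely affected by the hubs. Given $\lambda$, the variable $K$ is obtained from a Poisson number of edge ends, with mean $\lambda$, by merging those that reach the same hub. A merger requires at least two ends on hubs. The total variation distance between $P$ and $P_\Pi$ is therefore at most $\langle\min(1,\sigma^2\lambda^2/2)\rangle$, which vanishes as $\sigma\to0$. Moreover, $K$ lies between Poisson variables with means $\rho\lambda$ and $\lambda$, so $\bar\Pi(x)\sim ax^{1-\gamma}$ implies $\Pr(K>k)\asymp k^{1-\gamma}$. The exponents $\beta\in[0,1]$ and $\gamma>1$ can thus be chosen independently, with bounded mean connectivity when $\gamma>2$.

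Finally, we consider the mixing property, which leaves much less freedom.

**(F)** *Let $\langle\lambda\rangle<\infty$, with $\Pi$ not necessarily regular. If $\theta_1>0$ and $\rho>0$, and in particular whenever $c(k)$ is not constant, then*

$$\lim_{k\to\infty}k\,\kappa(k)=\sum_jD_j\in(0,\infty).\tag{27}$$

Indeed, $D_1>0$ and $\sum_jD_j\le\sigma\langle\lambda\rangle$. By Eq. (20), $\Pr(I_j=1\mid K=k)\to1$ for every hub, and dominated convergence in Eq. (9) gives Eq. (27). Every hierarchical limit with $\langle\lambda\rangle<\infty$ is therefore disassortative, with $\bar k_{nn}(k)$ asymptotically proportional to $N/k$ regardless of $\beta$ and $\gamma$.

In conclusion, we have classified the large-size limits of clustering and mixing in the fluctuating random graph. Independent sampling from a fixed distribution gives no hierarchical limit. With a condensate of arbitrarily small total share, the same algorithm gives every hierarchy exponent $0<\beta\le1$, and no choice of weights gives $\beta>1$. The price is the presence of vertices with connectivity of order $N$, which (A) shows to be unavoidable. Throughout, $N$ tends to infinity before $k$ does. Connectivities that grow with $N$ form a separate regime, treated for power-law weights in Refs. [11,13,14].

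[1] E. Ravasz and A.-L. Barabási, Phys. Rev. E **67**, 026112 (2003).

[2] D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, and M. Boguñá, Phys. Rev. E **82**, 036106 (2010).

[3] K.-I. Goh, B. Kahng, and D. Kim, Phys. Rev. Lett. **87**, 278701 (2001).

[4] G. Caldarelli, A. Capocci, P. De Los Rios, and M. A. Muñoz, Phys. Rev. Lett. **89**, 258702 (2002).

[5] M. Boguñá and R. Pastor-Satorras, Phys. Rev. E **68**, 036112 (2003).

[6] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).

[7] S. Abe and S. Thurner, Phys. Rev. E **72**, 036102 (2005).

[8] S. Abe and S. Thurner, Int. J. Mod. Phys. C **17**, 1303 (2006).

[9] P. Colomer-de-Simón and M. Boguñá, Phys. Rev. E **86**, 026120 (2012).

[10] R. van der Hofstad, A. J. E. M. Janssen, J. S. H. van Leeuwaarden, and C. Stegehuis, Phys. Rev. E **95**, 022307 (2017).

[11] C. Stegehuis, R. van der Hofstad, J. S. H. van Leeuwaarden, and A. J. E. M. Janssen, e-print arXiv:1706.01727.

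[12] D. Yao, P. van der Hoorn, and N. Litvak, e-print arXiv:1704.05707.

[13] C. Stegehuis, e-print arXiv:1709.01085.

[14] A. Catanzaro, R. van der Hofstad, and D. Garlaschelli, e-print arXiv:2603.13159.

[15] D. Hao, C. Ren, and C. Li, BMC Syst. Biol. **6**, 34 (2012).

[16] J. F. C. Kingman, J. London Math. Soc. (2) **18**, 374 (1978).

[17] S. Karlin, J. Math. Mech. **17**, 373 (1967).

[18] C. Borgs, J. T. Chayes, S. Dhara, and S. Sen, e-print arXiv:1907.01605.

[19] J. Hájek, Ann. Math. Stat. **35**, 1491 (1964).
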